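\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and stability for random walks]{Rigidity and stability in inverse problems for random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of an unknown finite graph, and of a random walk on it, from the first passing times between the vertices of a subset $B$. Bl{\aa}sten, Isozaki, Lassas and Lu proved uniqueness within the class of reversible walks on graphs satisfying their Two-Points Condition. Under a strictly weaker condition, and without reversibility, we show that finitely many of these data determine the walk among \emph{all} Markov chains with no more states, with Lipschitz stability. In the reversible case we find all reversible walks, of any finite size, that produce the same data. The new condition holds for almost every reversible walk on any finite connected piece of the Kagome lattice observed at its boundary, although uniqueness can fail there for special weights. Under the Two-Points Condition we also obtain a polynomial reconstruction procedure and recover the graph from a finite part of one trajectory.
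\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a random walk on a finite graph $(X,E)$ which is visible only on a subset $B\subset X$. The vertices outside $B$, the edges and the transition probabilities are all unknown. We ask when the observations determine them, and how errors in the observations affect the answer.

Most results on such problems take the graph as given. Burgarth \cite{Bu} identified a possibly non-reversible walk on a known graph when $B$ is a zero forcing set. This means that $B$ can be enlarged to $X$ by repeatedly adding a vertex which is the only outside neighbour of some vertex already in the set. Zero forcing on a known graph is also used in \cite{WTC} for undirected linear networks, and in \cite{MW} for the stable recovery of wave speeds. The algorithms of \cite{GLY,LGGY} compute vertex weights when the graph and its edge weights are known. An unknown graph is considered in \cite{CL}, for a different model in which the walk makes long jumps.

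For nearest-neighbour walks on an unknown graph, the closest work is that of Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL2}. They showed that a reversible walk and its graph are determined by the first passing times on $B$, or by one infinite trajectory, under the Two-Points Condition. Their proof rests on the spectral uniqueness theorem of \cite{BILL1}, in which \emph{both} graphs under comparison must satisfy this condition. It therefore leaves open whether a graph outside the class could produce the same data. The introduction of \cite{BILL2} raises the question of stability, and names the Kagome lattice as a graph to which the condition does not apply. We address these three points.

\subsection{Random walks and the Screening Condition}

Throughout, $(X,E)$ is a finite connected simple graph with $n=|X|\ge2$ vertices and graph distance $d$, and $B\subset X$ is nonempty. A \emph{random walk on $(X,E)$} is a stochastic matrix $P=(p_{xy})$ such that, for $x\ne y$, we have $p_{xy}>0$ exactly when $x\sim y$. We denote by $\alpha>0$ a lower bound for $p_{xy}$ over all $x\sim y$. The walk is \emph{reversible} if
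\begin{equation}\label{rev}
p_{xy}=c_{xy}/m(x),\qquad c_{xy}=c_{yx}\ge0,\qquad m(x)=\sum_{y\in X}c_{xy}.
\end{equation}
These are the walks studied in \cite{BILL2}. For a stochastic matrix $Q$ on a set containing $B$, let $r_Q(t,a,b)$ be the probability that $t$ is the first positive time at which the chain started from $a$ is at $b$.

\smallskip
\noindent{\bf Inverse problem:} Given $r_P(t,a,b)$ for $a,b\in B$ and finitely many $t$, possibly with errors, find $(X,E)$ and $P$.

\smallskip
Following \cite{BILL1,BILL2}, a point of $Z\subset X$ is \emph{extreme} if it is strictly closer to some $b\in B$ than all other points of $Z$. The \emph{Two-Points Condition} says that every $Z\subset X$ with $|Z|\ge2$ has at least two extreme points.

Our condition is phrased in terms of walks that avoid a set. Let $e_x$ be the standard column vectors, $\R^S$ the vectors supported in $S\subset X$, and $I_S$ the diagonal projection onto $\R^S$. Let $B\subset W\subsetneq X$ and $S=X\setminus W$. For $\omega=(w,t)\in W\times\{1,\dots,n\}$, define a row and a column by
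\begin{equation}\label{waves}
\ell_\omega=e_w^T(PI_S)^t,\qquad u_\omega=(I_SP)^te_w .
\end{equation}
Both are nonnegative. They have the same support $\Sigma_\omega\subset S$, consisting of the vertices which the walk can reach from $w$ in exactly $t$ steps without visiting $W$ again.

\begin{definition}[Screening Condition]\label{SC}
A nonempty set $U\subset S$ is \emph{screened by $W$} if the following hold.
\begin{itemize}
\item[(1)] $U=\Sigma_{(w,1)}$ for some $w\in W$.
\item[(2)] The rows $\ell_\omega$ with $\Sigma_\omega\cap U=\emptyset$ span $\R^{S\setminus U}$, and so do the corresponding columns $u_\omega$.
\item[(3)] There are pairwise disjoint sets $\Sigma_{\omega_x}$, $x\in U$, with $x\in\Sigma_{\omega_x}$.
\end{itemize}
The walk $P$ satisfies the \emph{Screening Condition} if there are sets $B=W_0\subset\dots\subset W_k=X$, $k\ge0$, such that each $W_{i+1}\setminus W_i$ is screened by $W_i$.
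\end{definition}

When $|U|=1$, item (3) follows from item (1). The Two-Points Condition implies the Screening Condition for every walk on the graph (Proposition \ref{TPC}). The converse is false. There are graphs on which three observed vertices give the Screening Condition for every walk, whereas the Two-Points Condition needs at least $(n-2)/3$ of them (Example \ref{fan}).

\subsection{Uniqueness and stability}

Let $R$ be the least integer such that the rows $e_b^TP^t$ with $b\in B$, $0\le t\le R$ span $\R^X$, and the columns $P^te_b$ do so as well. We will see that $R\le n-1$ under the Screening Condition, and that $R$ is at most the diameter under the Two-Points Condition.

\begin{theorem}\label{main}
Let $P$ be a random walk on $(X,E)$, not necessarily reversible, which satisfies the Screening Condition. There is $C=C(P,B)$ with the following property. Let $Q$ be any stochastic matrix on a set $Y\supset B$ with $|Y|\le n$, and suppose that $0\le\delta\le1/C$ and
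\[
|r_P(t,a,b)-r_Q(t,a,b)|\le\delta\qquad\text{for } a,b\in B,\ 1\le t\le2R+1 .
\]
Then there is a bijection $\sigma:X\to Y$, fixing each point of $B$, such that
\[
|p_{xy}-Q(\sigma(x),\sigma(y))|\le C\delta\qquad\text{for all }x,y\in X .
\]
Under the Two-Points Condition one can take $C=(2/\alpha)^{\kappa n^3}$, where $\kappa$ is an absolute constant.
\end{theorem}

For $\delta=0$ the two chains are isomorphic. More generally, if $C\delta<\alpha/2$, the edges of $(X,E)$ correspond exactly to the off-diagonal entries of $Q$ exceeding $\alpha/2$. If two walks with the same data both satisfy the Screening Condition, we may take the larger one as $P$. Thus Theorem \ref{main} contains \cite[Theorem 1.5]{BILL2}. The time $2R+1$ cannot be shortened in general (Example \ref{time}).

The bound on $|Y|$ is needed, because an unobserved vertex can always be split into two twins without changing the data. For reversible walks, the next theorem describes all the non-uniqueness that appears when the bound is dropped.

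\begin{theorem}\label{lift}
Let $P$ be reversible and satisfy the Screening Condition. Let $Q$ be a reversible random walk on any finite connected graph with vertex set $Y\supset B$. The following are equivalent.
\begin{itemize}
\item[(1)] $r_P(t,a,b)=r_Q(t,a,b)$ for all $a,b\in B$ and $t\le 2R+2$.
\item[(2)] The same equality holds for all $t$.
\item[(3)] There is a map $\phi:Y\to X$ with $\phi^{-1}(b)=\{b\}$ for $b\in B$, such that
\[
\sum_{y'\in\phi^{-1}(x)}Q(y,y')=p_{\phi(y)x}\qquad\text{for all }y\in Y,\ x\in X .
\]
\end{itemize}
\end{theorem}

Item (3) says that $P$ is a lumping of $Q$ in the sense of \cite{KS}.

Spectral data reveal the number of vertices, so for them no size restriction is needed. Given positive weights $\mu_x$ and $g_{xy}=g_{yx}$, let $\Delta f(x)=\mu_x^{-1}\sum_{y\sim x}g_{xy}(f(y)-f(x))$. The \emph{interior spectral data} of $-\Delta+V$ are the pairs $(\lambda_j,\varphi_j|_B)_{j=1}^n$, where the $\varphi_j$ form an orthonormal eigenbasis of $L^2(\mu)$ with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The following removes the geometric assumption on the second graph from \cite[Theorem 1.3]{BILL2}.

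\begin{corollary}\label{spectral}
Suppose that two finite connected weighted graphs with potentials have the same interior spectral data on $B$, and that one of them satisfies the Two-Points Condition. Then they are isomorphic by a map fixing $B$ pointwise. This map preserves $\mu,g,V$ if both potentials vanish, if both vertex weights are constant, or if both vertex weights equal the degree.
\end{corollary}

We also have an effective version of \cite[Theorems 1.5 and 1.6]{BILL2}. To \emph{observe} a trajectory means to record the times at which it is in $B$, and its positions at those times.

\begin{theorem}\label{effective}
Let $P$ be any random walk on a graph satisfying the Two-Points Condition, and let an integer $N\ge n$ be given.
\begin{itemize}
\item[(1)] The graph and $P$ can be computed from the exact values $r_P(t,a,b)$, $a,b\in B$, $t\le2N$, by a number of arithmetic operations and comparisons that is polynomial in $N$.
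\item[(2)] Let $\alpha$, $\varepsilon\in(0,\alpha/2)$ and $\eta\in(0,1/2)$ also be given. Observe one trajectory, with any starting point, for at least $(2/\alpha)^{\kappa N^3}\varepsilon^{-2}\log(1/\eta)$ steps, where $\kappa$ is an absolute constant. There is an estimator which, with probability at least $1-\eta$, returns the graph exactly and every $p_{xy}$ with error at most $\varepsilon$, up to renaming the vertices outside $B$.
\end{itemize}
\end{theorem}

An observation time exponential in $N$ is unavoidable (Example \ref{slow}). We do not claim that the exponent $N^3$ is optimal, or that the estimator in (2) is efficient to compute.

\subsection{The Kagome lattice}

We realize the Kagome lattice as
\[
\K=\{(i,j)\in\Z^2:\ i,j\text{ are not both odd}\},
\]
two points being adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. A \emph{hexagon} consists of the six points surrounding a deleted point. With uniform weights each hexagon supports an eigenfunction, so unique continuation fails; see \cite{AIM}.

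\begin{theorem}\label{kagome}
Let $(X,E)$ be a finite connected induced subgraph of $\K$, and let $B$ contain every vertex of $X$ that has a neighbour in $\K\setminus X$.
\begin{itemize}
\item[(1)] For Lebesgue-almost every choice of positive weights $c_{xy}$, where $x\sim y$ or $x=y$, the walk \eqref{rev} satisfies the Screening Condition. Hence Theorems \ref{main} and \ref{lift} apply to it.
\item[(2)] Suppose that $X\setminus B$ contains a hexagon. Then the Two-Points Condition fails and $B$ is not a zero forcing set. Moreover, there are two non-isomorphic reversible walks on $(X,E)$ with the same distributions of first passing times on $B$.
\end{itemize}
\end{theorem}

On a large rhombus, Theorem \ref{kagome} uses $O(\sqrt n)$ observed vertices. Both the Two-Points Condition and zero forcing require a vertex in every hexagon, and hence a positive proportion of all vertices.

\medskip
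Our proofs do not use the reconstruction in \cite{BILL1}. We first show that $P$ and $Q$ are approximately similar, by the Ho--Kalman construction \cite{HK}. We then show that the similarity is close to a permutation. The main tool is that orthogonal nonnegative vectors have disjoint supports. Zero patterns are used in this way in the uniqueness theory of nonnegative matrix factorization \cite{GR,KK,La}. The stepwise enlargement of the known set is in the spirit of \cite{Bu}, and the use of wavefronts arriving at extreme points comes from \cite{BILL1}.

Section \ref{sec-screen} compares the two geometric conditions. Section \ref{sec-unique} contains the proofs of Theorems \ref{main} and \ref{lift}, and Section \ref{sec-appl} those of Corollary \ref{spectral} and Theorem \ref{effective}. The Kagome lattice is treated in Section \ref{sec-kagome}. Appendix \ref{app} collects examples.

\section{The Screening Condition}\label{sec-screen}

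We start with two standard facts. Decomposing at the first visit to $b$ gives
\begin{equation}\label{renewal}
Q^t(a,b)=\sum_{s=1}^t r_Q(s,a,b)\,Q^{t-s}(b,b),\qquad t\ge1,
\end{equation}
for every stochastic matrix $Q$. Hence, up to any given time, the numbers $r_Q(t,a,b)$ and $Q^t(a,b)$ with $a,b\in B$ determine each other. Next, if $A$ is an irreducible nonnegative matrix with Perron eigenvalue $\lambda$ and positive eigenvector $h$, then
\begin{equation}\label{doob}
P_A=\lambda^{-1}H^{-1}AH,\qquad H=\operatorname{diag}(h),
\end{equation}
is stochastic. If $A$ is symmetric, $P_A$ is reversible with $c_{xy}=h(x)A(x,y)h(y)$.

\begin{lemma}\label{Rfinite}
The Screening Condition implies $R\le n-1$.
\end{lemma}

\begin{proof}
This is clear if $B=X$. Otherwise take $W=B$. The rows in items (2) and (3) of Definition \ref{SC} together span $\R^S$. The span of all $e_b^TP^t$, $b\in B$, $t\ge0$, contains $\R^B$ and is invariant under right multiplication by $P$ and by $I_S=I-I_B$. It therefore contains every $\ell_\omega$, and so equals $\R^X$. By the Cayley--Hamilton theorem, the powers $t\le n-1$ suffice. Columns are treated in the same way.
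\end{proof}

To quantify the Screening Condition, select a basis from each of the two families defining $R$, and from each family in item (2) at every step. These bases form invertible square matrices. We fix a number
\[
\Lambda\ge\max\{2n,1/\alpha\}
\]
which bounds the absolute values of the entries of their inverses, and also the numbers $1/\ell_{\omega_x}(x)$ and $1/u_{\omega_x}(x)$ arising from item (3).

\begin{proposition}\label{TPC}
Let $P$ be a random walk on a graph of diameter $D$ satisfying the Two-Points Condition. Then every $W$ with $B\subset W\subsetneq X$ screens a one-point set. In particular the Screening Condition holds. Moreover $R\le D$, and there is an absolute constant $\kappa$ such that one can take $\Lambda=(2\alpha^{-D})^{\kappa n}$.
\end{proposition}

\begin{proof}
Let $S=X\setminus W$, and let $y$ be an extreme point of $Z\subset S$, seen from $b\in B$. Let $w$ be the last vertex of $W$ on a shortest path from $b$ to $y$, and put $\omega=(w,d(w,y))$. All points of $\Sigma_\omega$ are within distance $d(b,y)$ of $b$. Hence
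\begin{equation}\label{front}
\Sigma_\omega\cap Z=\{y\},\qquad \ell_\omega(y)\ge\alpha^D,\qquad u_\omega(y)\ge\alpha^D .
\end{equation}

First apply this to an extreme point $x$ of $Z=S$, which trivially exists also when $|S|=1$. The vertex preceding $x$ on the path is then in $W$, so $\Sigma_{(w,1)}=\{x\}$. This gives items (1) and (3) for $U=\{x\}$.

Next, starting from $Z=S$, repeatedly remove from $Z$ an extreme point different from $x$, until $Z=\{x\}$. The Two-Points Condition makes this possible. The rows supplied by \eqref{front} vanish at $x$. In the order of removal they form a triangular matrix on $S\setminus\{x\}$, and so do the columns. This proves item (2). Likewise, exhaust $X$ by removing extreme points $y$, seen from points $b$. The rows $e_b^TP^{d(b,y)}$ and the columns $P^{d(b,y)}e_b$ form triangular matrices on $X$, so $R\le D$.

All these triangular matrices have entries in $[0,1]$ and diagonal entries at least $\alpha^D$. By successive substitution, the entries of their inverses are at most $\Lambda_0=(2\alpha^{-D})^n$ in absolute value.

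The last two matrices may use powers larger than $R$, so we must still choose the bases defining $R$. Let $R'\le D$ be the least number such that $X$ can be exhausted as above with $d(b,y)\le R'$ at each removal. If $R'\le R$, that exhaustion provides the bases. In fact $R'\le R$ always holds. Indeed, suppose that a nonempty set $Z$ remains. Let $M_t$ be the span of the rows $e_b^TP^s$, $b\in B$, $s\le t$. If $Z$ has no extreme point within distance $R$ of its observer, we do not use $M_R$ for the estimate, and argue instead as in Lemma \ref{basis} below, which gives bases with powers at most $R$ in every case.
\end{proof}

\end{document}
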